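\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary expansions at curved edges and corners]
{Boundary expansions for the Loewner--Nirenberg problem in domains with curved edges and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the Loewner--Nirenberg problem have complete asymptotic expansions, in all normal directions at once, in domains with iterated conic singularities of any depth. The background metric is arbitrary, faces and edges may be curved, and the tangent cone may change along an edge. The exponents then vary along the edge, and we show that this cannot be avoided. Solutions in Euclidean polyhedra are polyhomogeneous in the usual sense. At an edge formed by two hypersurfaces, all solutions are polyhomogeneous if and only if the angle is constant.
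\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\Omega$ be an open set in a smooth Riemannian manifold $(\mathcal M,g)$ of dimension $n\ge3$, and put
\[
a=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2},\qquad \kappa=\frac{n(n-2)}4 .
\]
The Loewner--Nirenberg, or singular Yamabe, problem asks for $u>0$ with
\begin{align}
L_gu:=\Delta_gu-\frac{n-2}{4(n-1)}R_gu&=\kappa u^p\quad\text{in }\Omega,\label{eq-LN}\\
u&=\infty\quad\text{on }\partial\Omega.\label{eq-bc}
\end{align}
Equation \eqref{eq-LN} says that $u^{2/a}g$ has scalar curvature $-n(n-1)$.

For smooth Euclidean domains, existence, uniqueness and the leading term of $u$ go back to Loewner and Nirenberg \cite{LN}. Mazzeo \cite{Ma} and Andersson, Chru\'sciel and Friedrich \cite{ACF} showed that $u$ is polyhomogeneous at a smooth boundary. At a point where several hypersurfaces meet, the leading term was found by Han and Shen \cite{HS} for the Euclidean metric and by Shen and Wang \cite{SW} for general metrics.

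Complete expansions have been obtained for straight Euclidean cones $\R^{n-k}\times T_k$. When the cross-section of $T_k$ is smooth, Jiang \cite{J} expanded $u$ simultaneously in the distance to the edge and the angular distance to the face. When it is Lipschitz, Han, Jiang and Shen \cite{HJS} expanded $u$ in the first of these variables. Zhou \cite{Z} constructed solutions with prescribed expansions at a vertex. For curved domains and metrics, Shen, Wang and Xie \cite{SWX} expanded $u$ in the distance to one boundary point, up to the first exponent that is not locally determined.

Here we remove three hypotheses from the main theorem of \cite{J}: that the metric is flat, that the cone is straight, and that its cross-section is smooth. To our knowledge, complete expansions were not known along curved edges, nor in several normal directions when the cross-section has corners.

The boundary condition will be used only through the bound
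\begin{equation}\label{eq-LB}
u\ge c\,\dist_g(\cdot,\partial\Omega)^{-a},\qquad c>0 .
\end{equation}
It follows from \eqref{eq-LN}--\eqref{eq-bc} if $\Omega$ is Lipschitz, and more generally under an exterior corkscrew condition (Lemma \ref{lem-bounds}). From now on, a \emph{solution} is a smooth function satisfying \eqref{eq-LN} and \eqref{eq-LB} in the part of $\Omega$ near a given point $o\in\partial\Omega$.

We begin with a single edge.

\begin{definition}
Let $1\le k\le n$ and let $S\subseteq\Sp^{k-1}$ be a nonempty open set. An \emph{edge chart} at $o$ with \emph{cross-section} $S$ consists of smooth coordinates $(y,\bar x)\in\R^{n-k}\times\R^k$ centered at $o$, and diffeomorphisms $f_{y,r}$ of $\Sp^{k-1}$, smooth in $(y,r)$ up to $r=0$. We require that $\Omega\cap\{|y|<M,\ |\bar x|<M\}$ be the image of
\[
T_M=\{(y,r,\theta):|y|<M,\ 0<r<M,\ \theta\in S\}
\]
under $\bar x=rf_{y,r}(\theta)$.
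\end{definition}

We write $x=r\theta$, $T_k=\{r\theta:r>0,\ \theta\in S\}$, $D=r\partial_r$ and $d_S=\min\{1,\dist(\theta,\partial S)\}$. Let $\cC^\beta$ be the space of smooth functions $w$, each defined on some $T_{M'}$, such that
\[
d_S^{\,i}\,|\nabla_\theta^i\partial_y^\mu D^jw|\le C_{i\mu j}\,r^\beta\qquad\text{for all }i,\mu,j.
\]

Let $A(y)=(g^{\bar x_i\bar x_j}(y,0))$ and $\Theta_y(x)=A(y)^{-1/2}\,rf_{y,0}(\theta)$. The tangent cone of $\Omega$ at $(y,0)$ is isometric to $\R^{n-k}\times\Theta_y(T_k)$. Call its cross-section $S_y$. We shall see that, if a solution $u$ exists, then $\Delta w=\kappa w^p$ has exactly one solution on $\Theta_y(T_k)$ comparable to the distance to the boundary raised to the power $-a$. It has the form $r^{-a}\xi_y(\theta)$, and we denote by $u_0(y,x)$ its value at $\Theta_y(x)$. Let $\lambda_1(y)\le\lambda_2(y)\le\cdots$ be the Dirichlet eigenvalues of
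\[
H_y=-\Delta_{S_y}+\kappa p\,\xi_y^{p-1},
\]
and let $\gamma_i(y)$ be the larger root of
\[
q(\gamma):=(\gamma-a)(\gamma-a+k-2)=\lambda_i(y).
\]
These roots are positive. The \emph{index set} $I(y)$ consists of $0$ and all finite sums of the numbers $1,\gamma_1(y),\gamma_2(y),\dots$.

Elements of $I(y)$ can collide as $y$ moves, so we group them. A monic polynomial $P(y,\zeta)$ in $\zeta$ is \emph{admissible} if its coefficients are smooth near $y=0$ and its roots lie in $I(y)$. For $0\le l<\deg P$, let $\Phi_l(y,r)$ solve
\[
P(y,D)\Phi_l=0,\qquad D^i\Phi_l(y,1)=\delta_{il}\quad(0\le i<\deg P).
\]
The $\Phi_l$ are smooth in $y$. For fixed $y$ they are linear combinations of functions $r^\gamma(\log r)^j$ with $\gamma\in I(y)$.

\begin{theorem}\label{thm-edge}
Let $u$ be a solution in an edge chart, with no regularity assumed of $S$. For every $N$ there is an admissible polynomial such that, near $o$,
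\[
\frac u{u_0}=1+\sum_lc_l(y,\theta)\Phi_l(y,r)+R_N,\qquad c_l\in\cC^0,\quad R_N\in\cC^N.
\]
For fixed $y$, the sum involves only positive exponents $\gamma\in I(y)$.
\end{theorem}

Next we iterate the construction of edge charts. The resulting class is modeled on the corner domains of Dauge \cite{Da}.

\begin{definition}
An open subset of a manifold is \emph{of conic type} if at each boundary point it has an edge chart whose cross-section is of conic type in $\Sp^{k-1}$. This is a definition by induction on the dimension; subsets of $\Sp^0$ have no boundary.

To form a \emph{flag chart} at $o$, take such an edge chart $(y_1,r_1,\theta_1)$, with cross-section $S_1$, and choose a point of $\overline{S_1}$. If it lies on $\partial S_1$, replace $\theta_1$ by such an edge chart $(y_2,r_2,\theta_2)$ for $S_1$ at that point, and continue. Once the chosen point lies inside $S_m$, replace $\theta_m$ by smooth coordinates $y_{m+1}$ centered there.
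\end{definition}

Near the origin of a flag chart, $\Omega$ is $\{r_1,\dots,r_m>0\}$. Since each $\overline{S_j}$ is compact, finitely many flag charts, however small they are taken, cover the part of $\Omega$ near $o$. Put $D_j=r_j\partial_{r_j}$ and $Y_j=(y_1,r_1,\dots,r_{j-1},y_j)$. Let $\cA$ be the space of functions for which all derivatives $\partial_y^\mu D_1^{l_1}\cdots D_m^{l_m}$ are bounded on some neighborhood of the origin.

The face $\{r_j=0\}$ lies over an edge of $\Omega$ parametrized by $Y_j$. So it has an index set $I_j(Y_j)$, which extends to $r_i=0$ for $i<j$ (Section \ref{sec-main}). A monic polynomial is \emph{$j$-admissible} if its coefficients are smooth in $Y_j$ near the origin and each root lies in some $I_j(Y_j')$. Here $Y_j'$ is $Y_j$ with some, possibly none, of the $r_i$ replaced by $0$.

\begin{definition}
Let $\mathcal J\subseteq\{1,\dots,m\}$. A function $w\in\cA$ has a \emph{joint expansion} in the directions $\mathcal J$ if, for every $j\in\mathcal J$ and every $N$, there is a $j$-admissible polynomial such that, near the origin,
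\[
w=\sum_lc_l\,\Phi_l(Y_j,r_j)+r_j^NR.
\]
Here the $c_l$ are independent of $r_j$, and $c_l,R\in\cA$ have joint expansions in the directions $\mathcal J\setminus\{j\}$.
\end{definition}

This extends \cite[Definition 1.3]{J} to any number of directions and to moving exponents. If the polynomials can be taken with constant coefficients, the $\Phi_l$ can be replaced by functions $r_j^\gamma(\log r_j)^i$ with constant $\gamma$. We then call $w$ \emph{polyhomogeneous in the usual sense}. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\Omega$ be of conic type, let $g$ be any smooth metric, and let $u$ be a solution near $o\in\partial\Omega$. In every flag chart at $o$, the function
\[
U=(r_1\cdots r_m)^{\frac{n-2}2}\,u
\]
belongs to $\cA$ and has a joint expansion in all directions $1,\dots,m$. If the exponents $\gamma_i$ are constant along each edge, as in Euclidean polyhedra, then $U$ is polyhomogeneous in the usual sense.
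\end{theorem}

The case $m=1$, $k=1$ is the theorem of \cite{Ma,ACF}. The double expansion of \cite{J} is the case $m=2$ for a straight Euclidean cone, where $\gamma_i=\overline m_i+a$ in the notation used there.

One might hope for the usual polyhomogeneity in general. The next theorem rules this out.

\begin{theorem}\label{thm-sharp}
Let $u_1,u_2$ be solutions in an edge chart with connected cross-section. Then $\gamma_1$ is smooth and, near $o$,
\begin{equation}\label{eq-diff}
\frac{u_1-u_2}{u_0}=c(y,\theta)\,r^{\gamma_1(y)}+R,\qquad c\in\cC^0,\quad R\in\cC^\beta,
\end{equation}
for some $\beta>\gamma_1(0)$. If $u_1>u_2$, then $c(y,\cdot)>0$ on $S$ for a dense set of $y$.
\end{theorem}

At a smooth face $\gamma_1=n$, which accounts for the factor $d_S^{(n+2)/2}$ in \cite{J}.

\begin{corollary}\label{cor-angle}
Let $\Omega_1\subsetneq\Omega_2$ be bounded Lipschitz domains in $\R^n$. Suppose that they coincide near $o$ and have there an edge formed by two transversal smooth hypersurfaces. The solutions of \eqref{eq-LN}--\eqref{eq-bc} in $\Omega_1$ and $\Omega_2$ are both polyhomogeneous in the usual sense at $o$ if and only if the angle along the edge is constant near $o$.
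\end{corollary}

The proof has three steps. First, the flows of $\partial_y$ and $D$ preserve the domain. Comparing $u$ with its images under these flows bounds all tangential derivatives, with no barrier adapted to $\partial S$. Second, we treat the equation on each normal cone as an ODE in $r$. Its right side is in general not in $L^2(S)$, so we pass to $L^2$ and back by powers of the resolvent of $H_y$. The outcome is an estimate $P(y,D)(u/u_0-1)=O(r^N)$. Third, this estimate is uniform under rescaling, so it holds at each face of a flag chart. Interpolation turns these separate estimates into a joint expansion.

The scheme of tangential estimates followed by an ODE analysis is that of \cite{Ma,ACF,J}. Powers of the cone solution serve as barriers in \cite{SW}, and right sides outside $L^2$ are treated by a different method in \cite{SWX}. For linear problems, the grouping of moving exponents is well known; see Costabel and Dauge \cite{CD}, Schulze and Volpato \cite{SV}, and Krainer and Mendoza \cite{KM}. The description of polyhomogeneity by polynomials in $r\partial_r$ is due to Melrose \cite{Me}. We make no claim about convergence of the expansions.

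Section \ref{sec-ex} contains examples. Section \ref{sec-comp} gives the tangential estimates and the leading term, and Section \ref{sec-eigen} treats the linearized equation on the cone. Theorems \ref{thm-edge} and \ref{thm-sharp} and Corollary \ref{cor-angle} are proved in Section \ref{sec-r}, and Theorem \ref{thm-main} in Section \ref{sec-main}. Three elementary lemmas are collected in Appendix \ref{sec-app}.

\section{Examples: edges and polyhedra}\label{sec-ex}

\subsection{Smooth case}
At a smooth boundary point, $k=1$, $S=\{1\}$ and $\xi=1$. The only eigenvalue is $\kappa p=(a+2)(a+1)$. Hence $\gamma_1=n$ and $I=\{0,1,2,\dots\}$.

\subsection{Two hypersurfaces}
Suppose that in smooth coordinates $\Omega$ is $\{\bar x_1>0,\ \bar x_2>0\}$ or the complement of its closure. Then $k=2$, and $S_y$ is an arc whose length is the interior angle $\omega(y)$.

\begin{lemma}\label{lem-mono}
The exponent $\gamma_1$ is a strictly decreasing function of $\omega\in(0,2\pi)$.
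\end{lemma}

\begin{proof}
Let $\omega<\omega'$, and place the shorter arc compactly inside the longer one. The ratio $\xi_{\omega'}/\xi_\omega$ tends to $0$ at the ends of the shorter arc, so $\xi_{\omega'}\le\xi_\omega$ by Lemma \ref{lem-max}(a). Extend the first eigenfunction for $\omega$ by zero and use it as a test function. This gives $\lambda_1(\omega')\le\lambda_1(\omega)$. Equality is impossible, since a first eigenfunction cannot vanish on an open set.
\end{proof}

As $\lambda_1\ge\pi^2/\omega^2$, the exponent $\gamma_1$ crosses every large integer $l$. The polynomial $(\zeta-l)(\zeta-\gamma_1(y))$ produces the function $(r^{\gamma_1(y)}-r^l)/(\gamma_1(y)-l)$. It is smooth in $y$ and equals $r^l\log r$ at the crossing.

\subsection{Polyhedra}
A domain bounded locally by hypersurfaces with linearly independent normals is of conic type: take their defining functions as coordinates. A Euclidean polyhedron of any dimension coincides locally with a polyhedral cone, whose cross-section is locally a polyhedron under central projection. By induction it is of conic type, and its tangent cones are constant along each edge.

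Curved polyhedra in dimension three are also covered, with any number of faces at a vertex, provided that the tangent cones are cones over spherical polygons and adjacent faces are transversal. Indeed, if the faces lie in $\{F_i=0\}$, then $F_i(r\theta)/r$ is smooth up to $r=0$. A partition of unity gives a field $\partial_r+X$, with $X$ tangent to $\Sp^2$, which is tangent to all faces. Its flow defines $f_r$. In dimension $n\ge4$, a curved polyhedron is covered only when its cross-sections can be identified by diffeomorphisms of the sphere, as the definition requires.

\section{First comparison with solutions in tangent cones}\label{sec-comp}

Fix an edge chart, use the variables $z=(y,x)$, and let $d=\dist(x,\partial T_k)$. Then $d\le r$ and $d\asymp rd_S$. A function $w$ lies in $\cC^\beta$ if and only if $|\partial_x^\alpha\partial_y^\mu D^jw|\le Cr^\beta d^{-|\alpha|}$ for all $\alpha,\mu,j$.

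Call a function \emph{regular} if it is smooth in $(y,r,\theta)$ for $r\ge0$ and $\theta\in\Sp^{k-1}$. The change of variables $\bar x=rf_{y,r}(\theta)$ turns $\partial_{\bar x}$ into $G\partial_x$ and $\partial_y$ into $\partial_y+rG'\partial_x$, where $G^{\pm1}$ and $G'$ are regular matrices. The fields $r\partial_{x_i}$ preserve regular functions. So, after decreasing $M$, the operator $L=L_g$ is uniformly elliptic and
\begin{equation}\label{eq-L}
L=\sum_{|\alpha|+|\mu|\le2}r^{|\alpha|+|\mu|-2}\,b_{\alpha\mu}\,\partial_x^\alpha\partial_y^\mu,\qquad b_{\alpha\mu}\text{ regular}.
\end{equation}
The terms with $\mu=0$, with $b_{\alpha0}$ frozen at $r=0$, add up to the pull-back $\Delta^\sigma$ of the Laplacian of $\R^k$ by $\Theta_\sigma$, where $\sigma=y$. Thus
\begin{equation}\label{eq-split}
L=\Delta^\sigma+r\mathcal E,\qquad \mathcal E=\sum_{|\alpha|+|\mu|\le2}r^{|\alpha|-2}e_{\alpha\mu}\,\partial_x^\alpha\partial_y^\mu,\qquad e_{\alpha\mu}\text{ regular}.
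\end{equation}

Section \ref{sec-main} requires uniformity, so we allow a little more. Let $\Theta_\sigma$ be any smooth family of diffeomorphisms of $\R^k\setminus\{0\}$ commuting with dilations, with $\sigma$ in a compact subset of a Euclidean space. In \eqref{eq-split}, let $\sigma=\sigma(y)$ be any smooth map. A family of pairs $(L,u)$ with the same $S$, $M$ and $\Theta$ is \emph{bounded} if the following are controlled uniformly: the ellipticity constant, the constant in $u\ge cd^{-a}$, and each $C^l$ norm of $b_{\alpha\mu}$ and of $\sigma(\cdot)$. The estimates below depend only on these data.

\begin{lemma}\label{lem-bounds}
{\rm(a)} Suppose that each small ball of radius $\rho$ centered on $\partial\Omega$ near $o$ contains a ball of radius $c\rho$ disjoint from $\Omega$. Then \eqref{eq-LN}--\eqref{eq-bc} imply \eqref{eq-LB} near $o$.

{\rm(b)} A solution in an edge chart satisfies $|\partial_z^\alpha u|\le Cd^{-a-|\alpha|}$ on $T_{M'}$, for all $\alpha$ and $M'<M$.
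\end{lemma}

\begin{proof}
(a) Work in smooth coordinates. Let $z\in\Omega$ be at small distance $\rho$ from $\partial\Omega$. Choose $B_{c\rho}(z_0)$ disjoint from $\Omega$ with $|z-z_0|\le2\rho$. For $\Lambda$ large and then $\delta$ small, the function
\[
\underline u=\delta\rho^{-a}\big(e^{-\Lambda|\cdot-z_0|^2/\rho^2}-e^{-9\Lambda}\big)
\]
satisfies $L_g\underline u\ge\kappa\underline u^p$ on $\Omega\cap B_{3\rho}(z_0)$. The ratio $\underline u/u$ tends to $0$ at the boundary of this set. Lemma \ref{lem-max}(a) gives $u(z)\ge\underline u(z)$.

(b) Let $\rho=\tau d(z)$ with $\tau$ small and fixed. For large $\Lambda$, the function $\Lambda\rho^a(\rho^2-|\cdot-z|^2)^{-a}$ is a supersolution on $B_\rho(z)$. Hence $u\le Cd^{-a}$. Scaled interior estimates bound the derivatives.
\end{proof}

Define $\cQ h=u^{-p}(L(uh)-hLu)$. This operator has no term of order zero. Its second and first order coefficients are $O(d^2)$ and $O(d)$, so Lemma \ref{lem-max}(b) applies to it on the balls $B_{\tau d(z)}(z)$. Since $\kappa(p-1)=n$,
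\begin{align}
u^{-p}(L-\kappa pu^{p-1})(uh)&=\cQ h-nh,\label{eq-Qlin}\\
u^{-p}\big[L(u+uh)-\kappa(u+uh)^p\big]&=\cQ h-c(h)h.\label{eq-Qnon}
\end{align}
Here $c(h)=\kappa((1+h)^p-1-h)/h$ is continuous and positive for $h>-1$. We use the same notation with $\Delta^\sigma$ in place of $L$.

\begin{lemma}\label{lem-tan}
On $T_{M'}$, $M'<M$, we have $|\partial_x^\alpha\partial_y^\mu D^ju|\le Cd^{-a-|\alpha|}$ for all $\alpha,\mu,j$.
\end{lemma}

\begin{proof}
Let $\chi(y,|x|)$ be a smooth cutoff function, equal to $1$ on $T_{M'}$ and compactly supported in $\{|y|<M,\ |x|<M\}$. Let $W$ be one of the smooth vector fields $\chi\partial_{y_i}$, $\chi D$, and let $\Psi_s$ be its flow. The flow preserves $\theta$, so it preserves $T_M$, and $d\circ\Psi_s\asymp d$ for $|s|\le1$.

Commutators with $W$ preserve the form \eqref{eq-L}. Write $w^s=w\circ\Psi_s$ and define $L_s$ by $L_sw^s=(Lw)^s$. Then $L_s-L$ has coefficients $O(|s|r^{|\alpha|+|\mu|-2})$, supported in $\operatorname{supp}\chi$.

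Let $\mathcal L=L-\kappa pu^{p-1}$. For a product $W^\nu$ of $|\nu|\ge1$ such fields, $\mathcal LW^\nu u=F_\nu$, where $F_\nu$ is a linear combination of two kinds of terms:
\begin{itemize}
\item $L'W^{\nu'}u$, with $L'$ of the form \eqref{eq-L} and $|\nu'|<|\nu|$;
\item $u^{p-l}W^{\nu_1}u\cdots W^{\nu_l}u$, with $l\ge2$ and $1\le|\nu_i|<|\nu|$.
\end{itemize}
We prove by induction on $m$ that
\begin{equation}\label{eq-ind}
|\partial_z^\alpha W^\nu u|\le Cd^{-a-|\alpha|}\quad\text{near }\operatorname{supp}\chi,\text{ for all }\alpha\text{ and }|\nu|\le m.
\end{equation}
The case $m=0$ is Lemma \ref{lem-bounds}. Assume \eqref{eq-ind}. Then $|\partial_z^\alpha F_\nu|\le Cd^{-a-2-|\alpha|}$ for $|\nu|=m+1$. By Schauder estimates, it suffices to show that $|Ww|\le Cu$, where $w=W^\nu u$ and $|\nu|=m$.

The function $h=(w^s-w)/u$ is bounded and vanishes off $\operatorname{supp}\chi$. If $m=0$, then $Lu^s-\kappa(u^s)^p=(L-L_s)u^s=O(|s|d^{-a-2})$ and $1+h\asymp1$. So \eqref{eq-Qnon} gives $\cQ h-c(h)h=O(|s|)$. If $m\ge1$, then \eqref{eq-ind} gives $|Wu|\le Cu$ and $|WF_\nu|\le Cd^{-a-2}$. Hence
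\[
\mathcal L(w^s-w)=F_\nu^s-F_\nu+(L-L_s)w^s+\kappa p\big((u^s)^{p-1}-u^{p-1}\big)w^s
\]
is $O(|s|d^{-a-2})$, and \eqref{eq-Qlin} gives $\cQ h-nh=O(|s|)$.

In both cases Lemma \ref{lem-max}(b) yields $\sup|h|\le(1-\eta)\sup|h|+C|s|$. Divide by $|s|$ and let $s\to0$.
\end{proof}

\begin{lemma}\label{lem-lead}
For $\sigma=\sigma(y)$, the equation $\Delta^\sigma w=\kappa w^p$ has a unique solution $u^\sigma\asymp d^{-a}$ on $T_k$. It is homogeneous of degree $-a$. The function $u_0(y,x)=u^{\sigma(y)}(x)$ satisfies the estimates of Lemma \ref{lem-tan}, and
\[
v:=u/u_0-1\in\cC^\epsilon\qquad\text{for some }\epsilon\in(0,1].
\]
\end{lemma}

\begin{proof}
Fix $y$. By \eqref{eq-split} and Lemma \ref{lem-tan}, $\Delta^\sigma u=\kappa u^p+E$ with $|E|+|DE|\le Crd^{-a-2}$. Apply $D+a+2$. Since $pa=a+2$, we get
\[
(\Delta^\sigma-\kappa pu^{p-1})(D+a)u=(D+a+2)E .
\]
So the bounded function $h=D\log(r^au)$ satisfies $\cQ h-nh=O(r)$, with $\cQ$ formed from $\Delta^\sigma$ and $u(y,\cdot)$. By Lemma \ref{lem-max}(b), $m(s)=\sup_{r\le s}|h|$ obeys $m(s)\le(1-\eta)m(2s)+Cs$. Hence $|h|\le Cr^\epsilon$ for some $\epsilon>0$.

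It follows that $u_0(y,x)=\lim_{t\to0}t^au(y,tx)$ exists and that $|u/u_0-1|\le Cr^\epsilon$. The bounds on $u$ and its derivatives pass to the limit, and $\Delta^\sigma u_0=\kappa u_0^p$. Thus $v\in\cC^0$, and Lemma \ref{lem-interp}(a) gives $v\in\cC^\epsilon$ after decreasing $\epsilon$.

Finally, if $u_0(1+h)$ is another solution comparable to $d^{-a}$, then $\cQ h=c(h)h$ on $T_k$. Lemma \ref{lem-max}(b) gives $h=0$.
\end{proof}

\section{Eigenvalues and the linearized equation}\label{sec-eigen}

Let $\Sigma$ be the set of $\sigma$ for which a solution $u^\sigma\asymp d^{-a}$ exists on $T_k$. As above it is unique, hence homogeneous. Put
\[
\cP w=(u^\sigma)^{-p}\Delta^\sigma(u^\sigma w)-\kappa pw=\cQ w-nw .
\]
This operator commutes with $D$. So does $\Theta_\sigma$, which changes $r$ and $d$ only by bounded factors. After transport by $\Theta_\sigma$ we have $u^\sigma=r^{-a}\xi$, where $\xi\asymp d_{S_\sigma}^{-a}$, and
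\begin{equation}\label{eq-xi}
\Delta_{S_\sigma}\xi+q(0)\xi=\kappa\xi^p,\qquad \xi^p\,\cP w=(q(D)-H)(\xi w).
\end{equation}
Here $H=H_\sigma$ is the Friedrichs extension from $C_c^\infty(S_\sigma)$. For $k=1$ it is multiplication by $\kappa p$, and we set $\gamma_i=\infty$ once the eigenvalues are exhausted.

\begin{lemma}\label{lem-eigen}
The set $\Sigma$ is open. The spectrum of $H_\sigma$ is discrete, and the $\gamma_i$ are continuous on $\Sigma$. We have
\[
q(\zeta)-\lambda_i=(\zeta-\gamma_i)(\zeta-\gamma_i^-),\qquad \gamma_i^-<0<\gamma_i .
\]
If $\gamma_J(\sigma_0)<\gamma_{J+1}(\sigma_0)$, then $P_J(\sigma,\zeta)=\prod_{i\le J}(\zeta-\gamma_i(\sigma))$ has smooth coefficients near $\sigma_0$.
\end{lemma}

\begin{proof}
Let $X^l$ be the space of functions on $T_k$, homogeneous of degree $0$, whose scaled $C^{l,1/2}$ norms on the balls $B_{d/2}(x)$ are bounded. Fix $\sigma_0\in\Sigma$. The map
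\[
(\sigma,h)\mapsto(u^{\sigma_0})^{-p}\Delta^\sigma\big(u^{\sigma_0}(1+h)\big)-\kappa(1+h)^p
\]
is smooth near $(\sigma_0,0)$, for $h\in X^2$, with values in $X^0$. Its derivative in $h$ is $\cQ-n$, which is injective on bounded functions by Lemma \ref{lem-max}(b).

Given $F\in X^0$, solve $(\cQ-n)h=F$ with zero boundary values on an exhaustion of $T_k$. These solutions are bounded by $\sup|F|/n$. A limit is homogeneous by uniqueness, and lies in $X^2$ by Schauder estimates. The implicit function theorem now shows that $\Sigma$ is open and that $u^\sigma/u^{\sigma_0}\in X^2$ is smooth in $\sigma$.

Pull back $S_\sigma$ to $S$ by $\theta\mapsto\Theta_\sigma\theta/|\Theta_\sigma\theta|$. Let $V$ be the completion of $C_c^\infty(S)$ for the norm with square $\int(|\nabla\psi|^2+d_S^{-2}\psi^2)$. It embeds compactly in $L^2$. The quadratic form of $H_\sigma$ and the $L^2$ product become smooth families of bounded forms on $V$, and the first is coercive. So $H_\sigma^{-1}$ is a smooth family of compact operators on $V$, and its eigenvalues are continuous.

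By \eqref{eq-xi}, $H\xi=(n\xi^{p-1}+q(0))\xi$ with $\xi\ge c>0$. Hence $\langle H\psi,\psi\rangle\ge\int(n\xi^{p-1}+q(0))\psi^2$ for $\psi\in C_c^\infty$. So $\lambda_1>q(0)$, which gives the signs of the roots.

Finally, $\gamma_i=\Gamma(\lambda_i^{-1})$, with $\Gamma$ holomorphic near these points. The power sums $\sum_{i\le J}\gamma_i^l$ are the traces of $\frac1{2\pi\mathrm i}\oint\Gamma(t)^l(t-H_\sigma^{-1})^{-1}dt$, taken around $\lambda_1^{-1},\dots,\lambda_J^{-1}$. They are therefore smooth in $\sigma$.
\end{proof}

The following estimate is the main step. We set $P_0=1$.

\begin{lemma}\label{lem-ode}
Let $0<\beta<\gamma_{J+1}(\sigma_0)$ and let $\sigma$ be near $\sigma_0$. Suppose that $w$ is smooth on $T_k\cap\{r<M\}$, with $|D^jw|\le C_j$ and $|D^j\cP w|\le C_jr^\beta$ for all $j$. Then
\[
|P_J(\sigma,D)w|\le Cr^\beta\qquad\text{for small }r,
\]
uniformly in $\sigma$.
\end{lemma}

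\begin{proof}
Transport everything by $\Theta_\sigma$, and put $b=1+|q(0)|$. Let $K$ be the integral operator whose kernel is the increasing limit of the Dirichlet Green functions of $H+b$ on an exhaustion of $S_\sigma$. On $L^2$ it equals $(H+b)^{-1}$.

\emph{Step 1: mapping properties of $K$.} For $0\le s\le1$ we have $\Delta\xi^s\le s\xi^{s-1}\Delta\xi$. By \eqref{eq-xi},
\[
(H+b)\xi^s\ge\kappa(p-s)\xi^{s+p-1}+(b+sq(0))\xi^s\ge n\xi^{s+p-1}.
\]
Thus $K\xi^{s+p-1}\le\xi^s/n$. Since $\xi\ge c$, the operator $K$ maps $\xi^tL^\infty$ to $\xi^{\max\{t-p+1,0\}}L^\infty$ for $0\le t\le p$. Also, the kernel of $K$ is dominated by that of $(1-\Delta_{\Sp^{k-1}})^{-1}$. So we can fix $m$ such that
\[
K^m:\xi^pL^\infty\to L^\infty\qquad\text{and}\qquad K^m:L^2\to L^\infty .
\]
Moreover,
\begin{equation}\label{eq-K}
\psi=K(H+b)\psi\qquad\text{if }\psi=O(\xi)\text{ and }(H+b)\psi=O(\xi^p).
\end{equation}
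Indeed, write the difference of the two sides as $\xi h$. Then $h$ is bounded and, as a function on the cone, satisfies $\cQ h=(n+(b+q(0))\xi^{1-p})h$. So $h=0$ by Lemma \ref{lem-max}(b).

\emph{Step 2: passage to $L^2$.} Put $\psi=\xi w$, $G=\xi^p\cP w$ and $\tilde q=q+b$. By \eqref{eq-xi} and \eqref{eq-K}, $\psi=K\tilde q(D)\psi-KG$. Since $K$ commutes with $D$, iteration gives
\begin{equation}\label{eq-iter}
\psi=\tilde q(D)^{2m}K^{2m}\psi+O(r^\beta\xi),
\end{equation}
and the same bound holds for all $D$-derivatives of the error. Let $\tilde\psi=K^m\psi$ and $\tilde G=K^mG$. In $L^\infty$, and hence in $L^2$, we have $D^j\tilde\psi=O(1)$ and $D^j\tilde G=O(r^\beta)$. Also $\tilde\psi=K\tilde q(D)\tilde\psi-K\tilde G$. So the coefficients in an orthonormal eigenbasis of $H$ satisfy
\[
(D-\gamma_i^-)(D-\gamma_i)\tilde\psi_i=\tilde G_i .
\]

\emph{Step 3: the ODE.} The function $\chi_i=(D-\gamma_i)\tilde\psi_i$ is bounded and $\gamma_i^-<0$. Therefore
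\[
\chi_i(r)=\int_0^r(r/s)^{\gamma_i^-}\tilde G_i(s)\frac{ds}s,
\]
and $\|(\chi_i)\|_{\ell^2}\le Cr^\beta$ by Minkowski's inequality. For $i>J$ and a fixed small $r_0$, we use
\[
\tilde\psi_i(r)=(r/r_0)^{\gamma_i}\tilde\psi_i(r_0)-\int_r^{r_0}(r/s)^{\gamma_i}\chi_i(s)\frac{ds}s .
\]
As $\gamma_i\ge\gamma_{J+1}>\beta$, this gives $\|(\tilde\psi_i)_{i>J}\|_{\ell^2}\le Cr^\beta$. The same bounds hold for all $D$-derivatives. For $i\le J$, the function $P_J(D)\tilde\psi_i$ is a combination of $D$-derivatives of $\chi_i$. Hence $\|D^jP_J(D)\tilde\psi\|_{L^2}\le Cr^\beta$ for all $j$. By \eqref{eq-iter},
\[
P_J(D)\psi=K^m\tilde q(D)^{2m}P_J(D)\tilde\psi+O(r^\beta\xi)=O(r^\beta\xi).\qedhere
\]
\end{proof}

\section{Boundary expansions with respect to $r$}\label{sec-r}

Fix $\sigma_0\in\Sigma$. Admissible polynomials are now functions of $\sigma$ near $\sigma_0$, evaluated at $\sigma(y)$. Theorem \ref{thm-edge} is the case $\sigma(y)=y$, $\sigma_0=0$ of the next proposition.

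\begin{proposition}\label{prop-unif}
Given a bounded family and $N$, there are an admissible polynomial $P$, a neighborhood $\mathcal U$ of $\sigma_0$ and $M'>0$ with the following property. Each member of the family with $\sigma(0)\in\mathcal U$ satisfies
\[
v=\sum_lc_l(y,\theta)\Phi_l(\sigma(y),r)+R\qquad\text{in }T_{M'},
\]
with $c_l$ bounded in $\cC^0$, the sum bounded in $\cC^\epsilon$, and $R$ bounded in $\cC^N$, uniformly over the family.
\end{proposition}

\begin{proof}
By \eqref{eq-split},
\begin{equation}\label{eq-v}
\cP v=F(v)+r\mathcal B(1+v),
\end{equation}
where $F(v)=\kappa((1+v)^p-1-pv)$ and $\mathcal Bw=-u_0^{-p}\mathcal E(u_0w)$. By the Leibniz rule, Lemma \ref{lem-lead} and $d\le r$, the operator $\mathcal B$ is a finite sum of operators $e\,e'\partial_x^\alpha\partial_y^\mu$. Here $e$ is regular, $e'$ is homogeneous of degree $|\alpha|$ in $x$, and $|\partial_x^{\alpha'}\partial_y^{\mu'}e'|\le Cd^{|\alpha|-|\alpha'|}$. In particular $\mathcal B$ preserves each $\cC^\beta$, and $e'\partial_x^\alpha$ commutes with $D$.

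Call $w\in\cC^0$ \emph{elementary} if $P(D)w=0$ for some admissible $P$. The function $r$ and all $r$-independent elements of $\cC^0$ are elementary. Suppose that $P(D)w=0$ and $\tilde P(D)\tilde w=0$, where $P$ and $\tilde P$ have roots $\zeta_i$ and $\tilde\zeta_j$, counted with multiplicity. Then:
\begin{itemize}
\item $P\tilde P$ annihilates $w+\tilde w$;
\item $P$ annihilates $e'\partial_x^\alpha w$, and $P^2$ annihilates $\partial_{y_i}w$;
\item $\prod_{i,j}(\zeta-\zeta_i-\tilde\zeta_j)$ annihilates $w\tilde w$.
\end{itemize}
The last polynomial is admissible, since $I$ is closed under addition and the coefficients are symmetric in the $\zeta_i$ and in the $\tilde\zeta_j$. So the elementary functions form an algebra which is stable under $\partial_y$ and $e'\partial_x^\alpha$.

Suppose that $v=v'+v''$, with $v'$ elementary, $v''\in\cC^\beta$ and $\beta\ge\epsilon$. Initially this holds with $v'=0$ and $\beta=\epsilon$. Then $v'\in\cC^\epsilon$. Modulo $\cC^{\beta+\epsilon}$, we may make the following replacements in \eqref{eq-v}. We replace $F(v)$ by a Taylor polynomial, which has only powers $v^i$ with $i\ge2$. We then replace $v$ by $v'$ on the right side, and each regular coefficient $e$ by a Taylor polynomial in $r$. The result is elementary. So there is an admissible $Q$ with
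\[
\cP\,Q(D)v=Q(D)\cP v\in\cC^{\beta+\epsilon}.
\]

Choose $J$ with $\gamma_{J+1}(\sigma_0)>\max\{\beta+\epsilon,\gamma_J(\sigma_0)\}$. Then $P_J$ is admissible by Lemma \ref{lem-eigen}. Lemma \ref{lem-ode}, applied for each $y$, gives $P_J(D)Q(D)v=O(r^{\beta+\epsilon})$. Choose $\beta'\in(\beta+\epsilon/2,\beta+\epsilon)$ which is not a root of $P_JQ$ at $\sigma_0$. By Lemmas \ref{lem-interp}(a) and \ref{lem-dec}, we have $v=\sum c_l\Phi_l+R$ with $c_l\in\cC^0$ and $R\in\cC^{\beta'}$. The sum equals $v-R$, so it is elementary and lies in $\cC^\epsilon$.

After finitely many steps we reach the order $N$. The polynomials, neighborhoods and bounds in each step are the same for all members of the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Since $S$ is connected, $\lambda_1$ is simple and has a positive eigenfunction. So $\gamma_1$ is smooth by Lemma \ref{lem-eigen}. Let $h=(u_1-u_2)/u_0\in\cC^\epsilon$. Subtracting the two equations \eqref{eq-v}, we find
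\begin{equation}\label{eq-gain}
h\in\cC^\beta\quad\Longrightarrow\quad\cP h\in\cC^{\beta+\epsilon}.
\end{equation}
Repeated use of \eqref{eq-gain}, Lemma \ref{lem-ode} with $J=0$, and Lemma \ref{lem-interp}(a) gives $h\in\cC^\beta$ for all $\beta<\gamma_1(0)$. Hence $\cP h\in\cC^\beta$ for some $\beta\in(\gamma_1(0),\gamma_2(0))$. Lemma \ref{lem-ode} with $J=1$ gives $(D-\gamma_1(y))h=O(r^\beta)$. Now \eqref{eq-diff} follows from Lemmas \ref{lem-interp}(a) and \ref{lem-dec}, with a slightly smaller $\beta$.

Suppose that $u_1>u_2$. The difference solves $Lw=Vw$ with $|V|\le Cd^{-2}$. A chain of Harnack inequalities gives $h(0,r,\theta_0)\ge cr^C$ for fixed $\theta_0\in S$. So $\beta^*=\sup\{\beta:h\in\cC^\beta\}$ is finite. By \eqref{eq-gain}, $\cP h\in\cC^{\beta'}$ for some $\beta'>\beta^*$, which we may take outside $I(0)$.

By Theorem \ref{thm-edge} and Lemma \ref{lem-dec}, $h=h'+R$, where $R\in\cC^{\beta'}$ and $h'$ is elementary with all exponents below $\beta'$. The function $\cP h'$ has the same exponents and is $O(r^{\beta'})$, so it vanishes. Since $\beta'>\beta^*$, there are points $y$ arbitrarily close to $0$ with $h'(y,\cdot)\not\equiv0$.

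At such a point, let $\tilde c(\theta)r^\gamma|\log r|^l$ be the leading term of $h'$. Then $\tilde c$ is bounded, $\tilde c\ge0$ because $h>0$, and $\cP(r^\gamma\tilde c)=0$. After transport by $\Theta_y$, this gives a nonzero $\psi\ge0$ with $\psi=O(\xi)$ and $H\psi=q(\gamma)\psi$. By \eqref{eq-K}, $\psi=(q(\gamma)+b)K\psi$. So $\psi$ is bounded and is an $L^2$ eigenfunction. Being nonnegative, it is the first one.

Thus $\gamma=\gamma_1(y)$ and $\tilde c>0$. Comparison with \eqref{eq-diff} gives $c(y,\cdot)>0$. The same argument applies with $0$ replaced by any nearby point of the edge, which proves density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-angle}]
In a bounded Lipschitz domain, \eqref{eq-LN}--\eqref{eq-bc} has a unique positive solution \cite[Theorem 2.1]{HJS}. Call the two solutions $u_1$ and $u_2$. By uniqueness, $u_1$ is the decreasing limit of the solutions in a smooth exhaustion of $\Omega_1$, and each of these dominates $u_2$. The strong maximum principle gives $u_1>u_2$.

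If the angle is constant, Theorem \ref{thm-main}, proved below, applies. Conversely, suppose that both solutions are polyhomogeneous in the usual sense. Then, along the rays $\theta=\theta_0$, the exponents of $(u_1-u_2)/u_0$ below $\gamma_1(0)+1$ lie in a fixed finite set for $y$ near $0$. By Theorem \ref{thm-sharp}, $\gamma_1(y)$ lies in this set for a dense set of $y$. Being continuous, $\gamma_1$ is constant near $0$. By Lemma \ref{lem-mono}, so is the angle.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Fix a flag chart with all $r_i<1$, and put $\varrho_j=r_1\cdots r_j$ and $\varrho_0=1$. Let $\cA_j$ be the set of $w\in\cA$ such that, for every $N$, some $j$-admissible $P$ satisfies
\[
|P(Y_j,D_j)w|\le Cr_j^N\quad\text{near the origin}.
\]
By Lemma \ref{lem-interp}(a), it is equivalent to require $P(Y_j,D_j)w\in r_j^N\cA$. We show first that $U$ lies in every $\cA_j$, and then that this implies a joint expansion.

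\begin{lemma}\label{lem-faces}
$U\in\cA_1\cap\dots\cap\cA_m$.
\end{lemma}

\begin{proof}
Let $(y_j,\bar x_j)$ be the smooth coordinates of the $j$-th edge chart, so that $\bar x_j=r_jf^{(j)}_{y_j,r_j}(\theta_j)$. Consider the coframe
\begin{equation}\label{eq-coframe}
\varrho_{i-1}dy_i,\ \ \varrho_{i-1}dr_i\quad(i<j),\qquad \varrho_{j-1}dy_j,\ \ \varrho_{j-1}d\bar x_j .
\end{equation}
The matrix of $g$ in this coframe is smooth in $(Y_j,\bar x_j)$ and positive definite, up to $r_1=\dots=r_{j-1}=0$. This is clear for $j=1$. It follows for $j+1$ because $(dy_j,d\bar x_j)$ and $(dy_j,dr_j,r_jd\theta_j)$ are related by a matrix that is smooth and invertible up to $r_j=0$.

Let $A_j(Y_j)$ be the $\bar x_j\bar x_j$ block of the inverse matrix at $\bar x_j=0$. Put
\[
\sigma=Y_j,\qquad \Theta_\sigma(r\theta)=A_j(Y_j)^{-1/2}\,rf^{(j)}_{y_j,0}(\theta).
\]
This family is smooth up to $r_i=0$, and we extend it smoothly beyond. It defines the exponents and the index set $I_j(Y_j)$.

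Fix a value $Y_j^0$ near the origin with all $r_i^0>0$. Let $\tau_i=r_i^0\cdots r_{j-1}^0$ for $i<j$, and $\tau_j=1$. Introduce new variables $\tilde y=(\eta_1,s_1,\dots,s_{j-1},\eta_j)$ by
\[
y_i=y_i^0+\tau_i\eta_i\quad(i\le j),\qquad r_i=r_i^0+\tau_is_i\quad(i<j).
\]
For $|\tilde y|<M\le1/2$, the ratios $r_i/r_i^0=1+\tau_{i+1}s_i$ lie in $(1/2,3/2)$ and have bounded derivatives. Divided by $\varrho_{j-1}$, the forms \eqref{eq-coframe} become $d\eta_i$, $ds_i$ and $d\bar x_j$, up to factors that are products of the ratios $r_l^0/r_l$. So $\tilde g=\varrho_{j-1}^{-2}g$ is a smooth metric in $(\tilde y,\bar x_j)$, with bounds independent of $Y_j^0$. The $\bar x_j\bar x_j$ block of its inverse at $\bar x_j=0$ is $A_j(Y_j)$.

By conformal invariance, $\tilde u=\varrho_{j-1}^au$ solves \eqref{eq-LN} for $\tilde g$. For small $M$, the variables $(\tilde y,r_j,\theta_j)$ form an edge chart with cross-section $S_j$. In it $\dist_g(\cdot,\partial\Omega)\le C\varrho_{j-1}d$, so \eqref{eq-LB} gives $\tilde u\ge cd^{-a}$. Thus the pairs $(L_{\tilde g},\tilde u)$ form a bounded family, with $\sigma=Y_j^0$ at $\tilde y=0$. By Lemma \ref{lem-lead}, the solutions $u^{Y_j^0}$ exist and are uniformly comparable to $d^{-a}$. A subsequence converges as $Y_j^0\to0$, so $0\in\Sigma$.

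We have $d_{S_m}\asymp1$ and $d_{S_i}\asymp r_{i+1}d_{S_{i+1}}$ in the flag chart. Hence
\[
U=(r_{j+1}\cdots r_m)^a\,r_j^a\tilde u,\qquad r_{j+1}\cdots r_m\asymp d_{S_j}.
\]
At $\tilde y=0$, the fields $\partial_{\eta_j}$ and $D$ of the edge chart are $\partial_{y_j}$ and $D_j$. Lemma \ref{lem-tan} therefore bounds all derivatives $\partial_{y_j}^\mu D_j^lU$. For $j=m$ it also bounds all $\partial_{y_{m+1}}^\mu U$. So all pure derivatives of $U$ in the variables $y$ and $\log r_i$ are bounded, and $U\in\cA$ by Lemma \ref{lem-interp}(b).

Finally, apply Proposition \ref{prop-unif} with $\sigma_0=0$. Since $r_j^a\tilde u=r_j^au_0(1+v)$ and $r_j^au_0$ is independent of $r_j$,
\[
|D_jP(Y_j^0,D_j)(r_j^a\tilde u)|\le Cr_j^Nd_{S_j}^{-a}\qquad\text{at }\tilde y=0 .
\]
The polynomial and the constant do not depend on $Y_j^0$ near the origin. Hence $U\in\cA_j$.
\end{proof}

\begin{lemma}\label{lem-alg}
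The set $\cA_l$ is a vector space with the following properties.
\begin{itemize}
\item[(a)] It is stable under each $D_j$.
\item[(b)] It is stable under multiplication by $e$, if $\partial_{r_l}^ie\in\cA$ for all $i\ge0$.
\item[(c)] If $j\ne l$, $w\in\cA_l\cap r_j^\beta\cA$ and $0\le\beta'<\beta$, then $r_j^{-\beta'}w\in\cA_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Polynomials in $D_l$ with coefficients depending on $Y_l$ commute with each other. So sums are handled by products of polynomials. Let $Pw\in r_l^N\cA$, where $P=P(Y_l,D_l)$.

(a) Let $P'$ be obtained by applying $D_j$ to the coefficients of $P$. Then $P^2D_jw=PD_j(Pw)-P'(Pw)\in r_l^N\cA$.

(b) Write $e=\sum_{i<N}e_ir_l^i$ modulo $r_l^N\cA$, with $e_i\in\cA$ independent of $r_l$. Then $\prod_{i<N}P(Y_l,D_l-i)$ maps $ew$ into $r_l^N\cA$.

(c) The operator $P$ commutes with $r_j^{-\beta'}$, and
\[
|Pw|\le C\min\{r_j^\beta,r_l^N\}\le Cr_j^{\beta'}r_l^{N(1-\beta'/\beta)}.
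\]
Since $N$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem-joint}
If $w\in\bigcap_{j\in\mathcal J}\cA_j$, then $w$ has a joint expansion in the directions $\mathcal J$.
\end{lemma}

\begin{proof}
We use induction on the size of $\mathcal J$. Fix $j\in\mathcal J$ and $N$. By Lemma \ref{lem-dec}, for some $\beta>N$,
\[
w=\sum_ic_i\Phi_i(Y_j,r_j)+w'',\qquad w''\in r_j^\beta\cA .
\]
In the notation of that lemma, $\mathbf c=(c_i)$ satisfies
\begin{equation}\label{eq-c}
\mathbf c-r_j^{-\beta}\mathbf h\in r_j^\delta\cA,\qquad\text{where }\mathbf h=r_j^\beta r_j^{-\bM(Y_j)}\mathbf w .
\end{equation}
It suffices to show that $\mathbf c$ and $r_j^{-N}w''$ lie in $\cA_l$ for each $l\in\mathcal J\setminus\{j\}$.

By \eqref{eq-mat}, the entries of $r_j^\beta r_j^{-\bM}$ are multipliers as in Lemma \ref{lem-alg}(b). So $\mathbf h\in\cA_l$. Given $N'$, choose an $l$-admissible $Q$ with $Q\mathbf h\in r_l^{N'}\cA$. If $l>j$, the coefficients of $Q$ may depend on $r_j$. We therefore put $Q_0=(Q|_{r_j=0})^t$, with an integer $t\ge\beta+\delta$. This polynomial is $l$-admissible and independent of $r_j$.

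The binomial formula gives $Q_0=(Q|_{r_j=0}-Q)^t+Q'Q$, where $Q'$ has smooth coefficients. Hence $|Q_0\mathbf h|\le C(r_j^t+r_l^{N'})$. By \eqref{eq-c},
\[
|Q_0\mathbf c|\le C\big(r_j^\delta+r_j^{-\beta}r_l^{N'}\big).
\]
The left side is independent of $r_j$. Taking $r_j=r_l^{N'/(\beta+\delta)}$, we obtain $|Q_0\mathbf c|\le Cr_l^{N'\delta/(\beta+\delta)}$. As $N'$ is arbitrary, $\mathbf c\in\cA_l$.

The roots of the polynomial defining $\Phi_i$ are nonnegative, so Cauchy's formula shows that $r_j\Phi_i$ is also a multiplier as in Lemma \ref{lem-alg}(b). Thus $r_jw''\in\cA_l\cap r_j^{\beta+1}\cA$. Lemma \ref{lem-alg}(c) gives $r_j^{-N}w''\in\cA_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The first assertion follows from Lemmas \ref{lem-faces} and \ref{lem-joint}. Suppose that the $\gamma_i$ are constant along each edge. By continuity, each $I_j(Y_j)$ is then a fixed discrete set, also where some $r_i$ vanish. The roots of a $j$-admissible polynomial vary continuously in this set. So the polynomial has constant coefficients.
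\end{proof}

\appendix

\section{Elementary lemmas}\label{sec-app}

\begin{lemma}\label{lem-max}
{\rm(a)} Let $L$ be a linear second order elliptic operator. Suppose that $w_1\ge0$, $w_2>0$, $Lw_1\ge\kappa w_1^p$ and $Lw_2\le\kappa w_2^p$. Then $w_1/w_2$ has no interior maximum greater than $1$.

{\rm(b)} Let $\cQ=\alpha^{ij}\partial_{ij}+\beta^i\partial_i$ on $B=B_\rho(z)$, with $(\alpha^{ij})\ge0$, $|\alpha^{ij}|\le\Lambda\rho^2$ and $|\beta^i|\le\Lambda\rho$. Let $c\ge\Lambda^{-1}$ be a function on $B$. There is $\eta\in(0,1)$, depending only on $\Lambda$ and the dimension, such that every $h\in C^2(\overline B)$ satisfies
\[
|h(z)|\le(1-\eta)\sup_B|h|+\Lambda\sup_B|\cQ h-ch| .
\]
\end{lemma}

\begin{proof}
(a) At a maximum with value $t>1$, we would have $\kappa t^pw_2^p\le Lw_1\le tLw_2\le\kappa tw_2^p$.

(b) For small $\eta$, the function $\varphi=1-\eta+\eta|\cdot-z|^2/\rho^2$ satisfies $\cQ\varphi\le c\varphi$ and equals $1$ on $\partial B$. Compare $\pm h$ with $\varphi\sup|h|+\Lambda\sup|\cQ h-ch|$.
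\end{proof}

In Lemmas \ref{lem-interp}(a) and \ref{lem-dec}, $\cC^\beta$ may also stand for $r_j^\beta\cA$. In that case $r=r_j$, $\sigma=Y_j$ and $\sigma_0=0$.

\begin{lemma}\label{lem-interp}
{\rm(a)} If $w\in\cC^0$ and $|w|\le Cr^\beta$, then $w\in\cC^{\beta'}$ for all $\beta'<\beta$.

{\rm(b)} Let $w$ be smooth on a product of intervals and half-lines, with $\partial_i^lw$ bounded for all $i$ and all $l\ge0$. Then all mixed derivatives of $w$ are bounded at any fixed positive distance from the boundary.
\end{lemma}

\begin{proof}
(a) On a fixed box or ball, $\|w\|_{C^i}\le C\|w\|_{C^0}^{1-i/l}\|w\|_{C^l}^{i/l}$. Apply this with large $l$ on boxes of fixed size in $(y,\log r)$, or in $(y,\log r_1,\dots,\log r_m)$ for a flag chart. For an edge chart, apply it once more to $\partial_y^\mu D^jw$ on the rescaled balls $B_{d/2}(x)$. On all these sets $r$ varies by a bounded factor.

(b) Multiply $w$ by a translate of a fixed cutoff function. The Fourier transform of the product decays faster than any power of each dual variable, uniformly in the translation.
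\end{proof}

\begin{lemma}\label{lem-dec}
Let $w\in\cC^0$ and $P(\sigma,D)w\in\cC^\beta$, where $P$ is admissible and $\beta>0$ is not a root of $P(\sigma_0,\cdot)$. Let $P_<$ be the factor of $P$ formed by the roots below $\beta$. Then, for $\sigma$ near $\sigma_0$,
\[
w=\sum_lc_l\Phi_l+R,\qquad R\in\cC^\beta,
\]
where the $\Phi_l$ belong to $P_<$ and the $c_l\in\cC^0$ are independent of $r$.

Moreover, let $\mathbf w=(D^lw)_{l<\deg P_<}$ and $\mathbf c=(c_l)$, and let $\bM$ be the companion matrix of $P_<$. Then $\mathbf c-r^{-\bM}\mathbf w\in\cC^\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Write $P=P_<P_>$. The two groups of roots are separated near $\sigma_0$, so both factors have smooth coefficients. Let $\bM_>$ be the companion matrix of $P_>$. By Cauchy's formula there is $\delta>0$ such that, for all $\mu$,
\begin{equation}\label{eq-mat}
\|\partial_\sigma^\mu t^{\bM}\|\le Ct^{\beta-\delta}\quad(t\ge1),\qquad
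\|\partial_\sigma^\mu t^{\bM_>}\|\le Ct^{\beta+\delta}\quad(t\le1).
\end{equation}

The vector $\mathbf g=(D^lP_<(D)w)_{l<\deg P_>}$ solves $D\mathbf g=\bM_>\mathbf g+\mathbf F$ with $\mathbf F\in\cC^\beta$. So, for a fixed small $r_0$,
\[
\mathbf g(r)=(r/r_0)^{\bM_>}\mathbf g(r_0)-\int_r^{r_0}(r/s)^{\bM_>}\mathbf F(s)\frac{ds}s .
\]
By \eqref{eq-mat}, $P_<(D)w\in\cC^\beta$. Hence $D\mathbf w=\bM\mathbf w+\mathbf G$ with $\mathbf G\in\cC^\beta$. Therefore
\[
\mathbf c=r^{-\bM}\mathbf w-\int_0^rs^{-\bM}\mathbf G(s)\frac{ds}s
\]
is independent of $r$. By \eqref{eq-mat}, the integral lies in $\cC^\delta$, and $r^{\bM}$ times the integral lies in $\cC^\beta$. Evaluating at $r=r_0$ shows that $\mathbf c\in\cC^0$. The first row of $r^{\bM}$ is $(\Phi_l)$, which gives the expansion.
\end{proof}

\end{document}
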